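\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{A short proof of the Morse-Smale index theorem\\ for indefinite elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portaluri and Waterstraat proved that, for an indefinite elliptic system on a shrinking star-shaped domain, the spectral flow of the Hessians equals the Maslov index of the Cauchy data spaces. We derive this theorem from the definitions of the two indices by one linear homotopy of bounded block operators. The proof needs no crossing forms, no generic perturbation and no spectral flow of unbounded operators.
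\end{abstract}

\section{Introduction}
By a theorem of Morse, the index of a non-degenerate Riemannian geodesic can be read off from the conjugate points along it (cf. \cite[\S 15]{Milnor}). Smale \cite{Smale} found an analogue for strongly elliptic operators, in which one shrinks the domain and counts the solutions of the Dirichlet problem that appear on the way. Without positivity both counts break down: a semi-Riemannian geodesic has infinite index, and it may have infinitely many conjugate points \cite{Helfer}. Musso, Pejsachowicz and Portaluri \cite{MPP} obtained an index theorem for such geodesics in terms of the spectral flow, and Portaluri and Waterstraat \cite{PW} carried it over to partial differential equations in the following setting.

Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary, star-shaped about $0$, and put $\Omega_r=r\Omega$ for $0<r\leq1$. Let $J=\diag(\varepsilon_1,\ldots,\varepsilon_k)$ with $\varepsilon_j=\pm1$, and let $S$ be a continuous map from $\overline\Omega$ to the real symmetric $k\times k$ matrices. A radius $r$ is \emph{conjugate} if
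\begin{equation}\label{bvp}
\left\{
\begin{aligned}
J\Delta u(x)+S(x)u(x)&=0,\quad x\in\Omega_r,\\
u(x)&=0,\quad x\in\partial\Omega_r,
\end{aligned}
\right.
\end{equation}
has a solution $0\neq u\in H^2(\Omega_r,\R^k)$. In \cite{PW}, $S$ is smooth and \eqref{bvp} is the linearisation of a semilinear system, which is called non-degenerate if $1$ is not conjugate. Rescaled to $\Omega$, the problems \eqref{bvp} give a path $h$ of Fredholm quadratic forms on $H^1_0(\Omega,\R^k)$. They also give a path $\ell$ of Cauchy data spaces in a symplectic Hilbert space $\beta$, in which the Dirichlet condition is a Lagrangian subspace $\mu$. The main result of \cite{PW}, Theorem 4.1 there, is the following.

\begin{theorem*}
If $1$ is not a conjugate radius, then
\[\sfl(h,[0,1])=\mu_{Mas}(\ell,\mu,[0,1]).\]
\end{theorem*}

The proof in \cite{PW} replaces $h$ by a path of unbounded operators, makes all crossings regular by a generic perturbation, and transforms the crossing forms of both indices into the same boundary integral. A second route is the abstract spectral flow formula of Booss-Bavnbek and Furutani \cite{BF}, for which Booss-Bavnbek and Zhu \cite{BZ} gave a short proof in greater generality. They add a spectral parameter, subdivide the path, and use small rectangles to reduce to scalar shifts of one operator, which are then treated by crossing forms. Scalar shifts and crossing forms are also the basis of the recent formula of Hu, Portaluri and Wu \cite{HPW} for varying domains. Versions for the $K$-theoretic index of families are due to Ivanov \cite{Ivanov}, who uses boundary triplets and Cayley transforms, and to Prokhorova \cite{Prokhorova}, who deforms Fredholm pairs associated with the graphs of the operators. All these formulas concern the unbounded realisations in $L^2$. To obtain the theorem from them, one must still compare the spectral flow of these realisations with that of $h$.

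The purpose of this note is to give a direct proof. We show that
\[\ell(r)=\{q+ip:\ L_rv+B_rq=0\text{ and }B_r^\ast v+C_rq=p\text{ for some }v\in H^1_0(\Omega,\R^k)\},\]
where $L_r$ represents $h_r$ and $B_r$, $C_r$ are bounded operators. A linear homotopy then replaces $B_r$ by the identity and $C_r$ by $0$, while $L_r$ stays fixed. It ends at the graphs of the operators $L_r$, whose Maslov index is, term by term, the sum that defines $\sfl(h,[0,1])$. Nothing is differentiated with respect to $r$, and no crossing is examined. The step that justifies the homotopy also shows that $\ell$ is a continuous path in the Fredholm Lagrangian Grassmannian, which requires a separate argument in \cite{PW}, \cite{BF} and \cite{BZ}. Besides textbook facts on Sobolev spaces and the Dirichlet Laplacian, we use only the definitions of the two indices and the homotopy invariance of the Maslov index.

The formula for $\ell(r)$ is a linear instance of H\"ormander's generating families \cite{Hormander}. In finite dimensions, the relation between the Maslov index and the Morse indices of generating quadratic forms is classical, see Viterbo \cite{Viterbo} and Th\'eret \cite{Theret}, and Theorem \ref{mainII} below is a Fredholm version of it. It can also be read as a statement on symplectic reduction, which is studied in infinite dimensions in \cite{Nicolaescu} and \cite{Vitorio}. Our contribution is the short proof of this version, together with the observation that the index theorem is a special case of it.

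Sections \ref{sect:Morse} and \ref{sect:Maslov} introduce the two sides of the formula. The theorems are stated in Section \ref{sect:main} and proved in Section \ref{sect:proofs}. Two appendices record the standard definitions of the spectral flow and the Maslov index.

\section{The generalised Morse index}\label{sect:Morse}
All function spaces consist of maps $\Omega\to\R^k$. We put
\[H=H^1_0,\qquad\langle u,v\rangle_H=\sum_{j=1}^k\int_\Omega\langle\nabla u^j,\nabla v^j\rangle\,dx,\qquad D=H^2\cap H^1_0.\]
Multiplication by $S_r(x)=r^2S(rx)$, $r\in[0,1]$, is a norm continuous path of bounded selfadjoint operators on $L^2$. The substitution $x\mapsto rx$ turns \eqref{bvp} into the Dirichlet problem on $\Omega$ for
\[T_r=J\Delta+S_r.\]
The associated quadratic form is $h_r(v)=\langle L_rv,v\rangle_H$, where the bounded selfadjoint operator $L_r$ on $H$ is given by
\[\langle L_rv,\varphi\rangle_H=-\langle Jv,\varphi\rangle_H+\langle S_rv,\varphi\rangle_{L^2}.\]
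The $H^2$-regularity of weak solutions of the Dirichlet problem for $\Delta$, applied to each component, shows that for $v\in H$ and $f\in L^2$
\begin{equation}\label{regularity}
\langle L_rv,\varphi\rangle_H=\langle f,\varphi\rangle_{L^2}\ \text{ for all }\varphi\in H
\quad\Longleftrightarrow\quad v\in D\ \text{ and }\ T_rv=f.
\end{equation}
As $H$ embeds compactly into $L^2$, each $L_r$ is a compact perturbation of the invertible operator $L_0=-J$, and hence Fredholm. By \eqref{regularity}, $L_1$ is invertible if $1$ is not conjugate. The \emph{generalised Morse index} is then $\sfl(h,[0,1]):=\sfl(L,[0,1])$ (cf. Appendix \ref{app:sfl}).

\section{The Maslov index}\label{sect:Maslov}
The operator $T_0=J\Delta$ is closed and symmetric in $L^2$ on $D_{min}=H^2_0$, and selfadjoint on $D$. The adjoint of $T_0|_{D_{min}}$ is $T_0$ on $D_{max}=\{u\in L^2:\Delta u\in L^2\}$. We give $D_{max}$ the graph scalar product, and let $\tau$ be the quotient map onto the Hilbert space $\beta=D_{max}/D_{min}$. Following \cite{BF} and \cite[\S3]{PW}, we set
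\begin{equation}\label{Green}
\omega(\tau u,\tau u')=\langle T_ru,u'\rangle_{L^2}-\langle u,T_ru'\rangle_{L^2},\qquad u,u'\in D_{max},
\end{equation}
which does not depend on $r$, and
\[\mu=\tau(D),\qquad\ell(r)=\tau(\{u\in D_{max}:T_ru=0\}).\]

For a real Hilbert space $E$, we regard $E_\C=E\oplus iE$ as a real symplectic Hilbert space with the form
\begin{equation}\label{standard}
\omega(q+ip,q'+ip')=\langle q,p'\rangle_E-\langle p,q'\rangle_E.
\end{equation}
The Maslov index is defined in these coordinates (cf. Appendix \ref{app:Maslov}). For $\beta$ they are obtained in the usual way.

\begin{lemma}\label{coordinates}
Let $E$ be the orthogonal complement of $D$ in $D_{max}$. Then $\beta$ can be identified isometrically with $E_\C$ so that \eqref{Green} becomes \eqref{standard}, $\mu=iE$, and $\tau q=q$ for $q\in E$.
\end{lemma}

\begin{proof}
Embed $D_{max}$ isometrically into $L^2\oplus L^2$ by $u\mapsto(u,T_0u)$, and take orthogonal complements in this larger space. The map $\sigma(u,f)=(f,-u)$ is orthogonal, $\sigma^2=-I$, and the right hand side of \eqref{Green} is $\langle\sigma u,u'\rangle$. By the definition of the adjoint, $\sigma D_{max}=D_{min}^\perp$ and $\sigma D=D^\perp$. Hence
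\[\sigma E=\sigma(D_{max}\cap D^\perp)=D_{min}^\perp\cap D.\]
So we have orthogonal sums $D=D_{min}\oplus\sigma E$ and $D_{max}=D_{min}\oplus\sigma E\oplus E$, and $q+ip\mapsto\tau(q+\sigma p)$ is the required identification.
\end{proof}

We also need that a solution with vanishing Cauchy data is zero. As the data vanish on the whole boundary, the well known Carleman estimate with a linear weight suffices (cf. e.g. \cite{BU}).

\begin{lemma}\label{ucp}
If $u\in D_{min}$ and $T_ru=0$, then $u=0$.
\end{lemma}

\begin{proof}
We have $|\Delta u|\leq c|u|$ almost everywhere for some constant $c$. For $s>0$, the function $w=e^{sx_1}u\in H^2_0$ satisfies $e^{sx_1}\Delta u=(\Delta+s^2)w-2s\,\partial_1w$. Integration by parts gives $\langle(\Delta+s^2)w,\partial_1w\rangle_{L^2}=0$ for test functions, and so by density on $H^2_0$. If $d$ is the diameter of $\Omega$, the Poincar\'e inequality in the direction $x_1$ yields
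\[2s\|\partial_1w\|_{L^2}^2=-\langle e^{sx_1}\Delta u,\partial_1w\rangle_{L^2}\leq c\|w\|_{L^2}\|\partial_1w\|_{L^2}\leq cd\|\partial_1w\|^2_{L^2}.\]
For $2s>cd$ this forces $\partial_1w=0$, and thus $w=0$.
\end{proof}

\section{Main theorems}\label{sect:main}
We state the index theorem together with the assertion that its right hand side is defined.

\begin{theorem}\label{mainI}
The spaces $\ell(r)$ form a continuous path in $\FL_\mu(\beta)$, and $\dim(\ell(r)\cap\mu)=\dim\ker L_r$. If $1$ is not a conjugate radius, then
\[\sfl(h,[0,1])=\mu_{Mas}(\ell,\mu,[0,1]).\]
\end{theorem}

It is a special case of a theorem on bounded operators, in which $H$ and $E$ may be any real separable Hilbert spaces.

\begin{defi}
A bounded selfadjoint operator
\[Q=\begin{pmatrix}L&B\\B^\ast&C\end{pmatrix}\quad\text{on }H\oplus E\]
is \emph{generating} if $L$ is Fredholm and $\ker L\cap\ker B^\ast=\{0\}$. For any $Q$ of this block form we set
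\[\lambda(Q)=\{q+ip\in E_\C:\ Q(v,q)=(0,p)\text{ for some }v\in H\}.\]
\end{defi}

\begin{theorem}\label{mainII}
\begin{enumerate}
\item[i)] The map $Q\mapsto\lambda(Q)$ sends the generating operators continuously into $\FL_{iE}(E_\C)$, and $\dim(\lambda(Q)\cap iE)=\dim\ker L$.
\item[ii)] If $Q_r$, $r\in[0,1]$, is a norm continuous path of generating operators whose upper left entries $L_r$ are invertible for $r=0,1$, then
\[\mu_{Mas}(\lambda(Q),iE,[0,1])=\sfl(L,[0,1]).\]
\end{enumerate}
\end{theorem}

\section{Proofs}\label{sect:proofs}
We first deduce Theorem \ref{mainI} from Theorem \ref{mainII}, and then prove the latter.

\subsection{Proof of Theorem \ref{mainI}}
Let $H$ and $L_r$ be as in Section \ref{sect:Morse}, and let $E$ be as in Lemma \ref{coordinates}. We define $B_r:E\to H$ and $C_r:E\to E$ by
\[\langle v,B_rq'\rangle_H=\langle v,T_rq'\rangle_{L^2},\qquad\langle C_rq,q'\rangle_E=\langle q,T_rq'\rangle_{L^2},\qquad v\in H,\ q,q'\in E.\]
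These operators are bounded and norm continuous in $r$, because $T_r:E\to L^2$ is. Moreover, $C_r$ is selfadjoint since $\omega$ vanishes on $E$. Let $Q_r$ be the block operator formed from $L_r$, $B_r$ and $C_r$. We claim that for $v\in H$ and $q,p\in E$
\begin{equation}\label{key}
Q_r(v,q)=(0,p)\quad\Longleftrightarrow\quad v\in D,\quad T_r(v+q)=0,\quad\tau(v+q)=q+ip.
\end{equation}
By \eqref{regularity}, the first row $L_rv+B_rq=0$ is equivalent to the first two conditions on the right. Assume that they hold. Then $\tau(v+q)=q+i\tilde p$ for some $\tilde p\in E$ by Lemma \ref{coordinates}, and \eqref{standard} and \eqref{Green} give for all $q'\in E$
\[\langle\tilde p,q'\rangle_E=-\omega(\tau(v+q),\tau q')=\langle v+q,T_rq'\rangle_{L^2}=\langle B_r^\ast v+C_rq,q'\rangle_E.\]
So the second row $B_r^\ast v+C_rq=p$ says that $\tilde p=p$, which proves \eqref{key}.

Since $D_{max}=D\oplus E$, it follows from \eqref{key} that $\lambda(Q_r)=\ell(r)$. The case $q=p=0$ of \eqref{key} shows that
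\[\ker L_r\cap\ker B_r^\ast=\{v\in D_{min}:T_rv=0\},\]
which is trivial by Lemma \ref{ucp}. Hence $Q_r$ is generating, and all assertions follow from Theorem \ref{mainII}.\qed

\subsection{Proof of Theorem \ref{mainII}}
i) We regard $E$ as a subspace of $H\oplus E$, denote the orthogonal projection onto it by $\Pi$, and show first that
\[Z=\Pi+iQ\]
is invertible on $(H\oplus E)_\C$. Suppose that $Zw_m\to0$ for unit vectors $w_m=(v_m,q_m)$. Then $\|q_m\|^2=\re\langle Zw_m,w_m\rangle\to0$, and consequently $Lv_m\to0$ and $B^\ast v_m\to0$. As $L$ is Fredholm, a subsequence of $(v_m)$ converges. Its limit is a unit vector in $(\ker L\cap\ker B^\ast)_\C=\{0\}$, which is absurd. Thus $Z$ is bounded below. The same argument applies to $Z^\ast=\Pi-iQ$, and so $Z$ is invertible.

Let $W=\{w\in H\oplus E:Qw\in E\}$, so that $\lambda:=\lambda(Q)=Z(W)$. A complex vector $w$ satisfies $Zw\in E_\C$ if and only if $Qw\in E_\C$, that is, $w\in W+iW$. Since $Z$ is onto, we obtain $E_\C=\lambda+i\lambda$. This sum is orthogonal for the real scalar product, because for $w,w'\in W$
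\[\re\langle iZw,Zw'\rangle=\langle\Pi w,Qw'\rangle-\langle Qw,\Pi w'\rangle=\langle w,Qw'\rangle-\langle Qw,w'\rangle=0.\]
Hence $\lambda$ is Lagrangian, and the orthogonal projection onto it is $z\mapsto Z\re(Z^{-1}z)$, which is norm continuous in $Q$. Finally, by the definition of $\lambda$,
\[\lambda\cap iE=iB^\ast(\ker L),\qquad\lambda+iE=\{q\in E:Bq\in\im L\}+iE.\]
The first space is isomorphic to $\ker L$, as $B^\ast$ is injective on $\ker L$. The second has finite codimension, as $\im L$ has.

\medskip
\noindent ii) We enlarge $E$ to $\widehat E=E\oplus H$, and consider on $H\oplus\widehat E$ the operators
\[Q^t_r=\left(\begin{array}{c|cc}
L_r&(1-t)B_r&tI\\ \hline
(1-t)B_r^\ast&(1-t)C_r&0\\
tI&0&0
\end{array}\right),\qquad r,t\in[0,1].\]
They are generating: for $t=0$ because $Q_r$ is, and for $t>0$ because $tI$ is injective. By i), $\lambda(Q^t_r)$ is a homotopy in $\FL_{i\widehat E}(\widehat E_\C)$, and $\lambda(Q_r^t)\cap i\widehat E=\{0\}$ for $r=0,1$ and all $t$. Therefore the two paths
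\[\lambda(Q^0_r)=\lambda(Q_r)\oplus H,\qquad\lambda(Q^1_r)=E\oplus\{-L_rv+iv:v\in H\}\]
in $E_\C\oplus H_\C$ have the same Maslov index. By \eqref{Souriau}, their unitary operators are
\[\mathcal U(\lambda(Q_r))\oplus I\qquad\text{and}\qquad I\oplus(L_r-i)(L_r+i)^{-1}.\]
By \eqref{Cayley} and \eqref{defMaslov}, the first path has Maslov index $\mu_{Mas}(\lambda(Q),iE,[0,1])$, and the second has Maslov index $\sfl(L,[0,1])$.\qed

\section*{Appendix}
\appendix

\section{Spectral flow}\label{app:sfl}
We use Phillips' definition \cite{Phillips}, as does \cite[App. A]{PW}. Let $L_r$, $r\in[0,1]$, be a norm continuous path of bounded selfadjoint Fredholm operators. Choose $0=r_0<\dots<r_N=1$ and $a_j>0$ such that, for $r\in[r_{j-1},r_j]$, the spectrum of $L_r$ misses $\pm a_j$ and meets $[-a_j,a_j]$ only in finitely many eigenvalues of finite multiplicity. If $n_j(r)$ is the total multiplicity of the eigenvalues of $L_r$ in $[0,a_j]$, then
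\begin{equation}\label{defsfl}
\sfl(L,[0,1])=\sum_{j=1}^N\big(n_j(r_j)-n_j(r_{j-1})\big).
\end{equation}

The function
\[\kappa(a)=\frac{a-i}{a+i}=-e^{2i\arctan a},\qquad a\in\R,\]
parametrises $S^1\setminus\{1\}$ counterclockwise, and $\kappa(0)=-1$. Let $U_r$ be a norm continuous path of unitary operators such that $I+U_r$ is Fredholm. Its \emph{spectral flow through $-1$}, written $\sfl_{-1}(U)$, is defined by the same sum \eqref{defsfl}, with $\pm a_j$, $[-a_j,a_j]$ and $[0,a_j]$ replaced by their images under $\kappa$ (cf. \cite{BF}, \cite{Furutani}). Neither sum depends on the choices.

An identity summand adds no spectrum in $S^1\setminus\{1\}$. Also, the complex multiplicity of $\kappa(a)$ as an eigenvalue of $\kappa(L_r)$ is the real multiplicity of $a$ as an eigenvalue of $L_r$. So the following equalities hold term by term:
\begin{equation}\label{Cayley}
\sfl_{-1}(U\oplus I)=\sfl_{-1}(I\oplus U)=\sfl_{-1}(U),\qquad\sfl_{-1}\big((L-i)(L+i)^{-1}\big)=\sfl(L,[0,1]).
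\end{equation}

\section{The Maslov index in symplectic Hilbert spaces}\label{app:Maslov}
The following is the definition from \cite{BF} and \cite{Furutani}, which is the one used in \cite[App. B]{PW}. Let $E$ be a real separable Hilbert space, equip $E_\C$ with \eqref{standard}, that is, with $\omega(z,z')=\re\langle iz,z'\rangle$, and let $\mu=iE$. A real subspace $\lambda$ is \emph{Lagrangian} if $E_\C=\lambda\oplus i\lambda$ is an orthogonal sum for the real scalar product. The space $\FL_\mu(E_\C)$ consists of the Lagrangian subspaces for which $\lambda\cap\mu$ has finite dimension and $\lambda+\mu$ has finite codimension. It carries the norm topology of the orthogonal projections $P_\lambda$.

The \emph{Souriau map} assigns to a Lagrangian subspace $\lambda$ the unitary operator $\mathcal U(\lambda)=(I-2P_\lambda)(2P_\mu-I)$. Since $(2P_\mu-I)z=-\overline z$, this is the unique complex linear operator such that
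\begin{equation}\label{Souriau}
\mathcal U(\lambda)(q-ip)=q+ip\qquad\text{for all }q+ip\in\lambda.
\end{equation}
If $\lambda\in\FL_\mu(E_\C)$, then $I+\mathcal U(\lambda)$ is Fredholm, and its kernel is the complex span of $\lambda\cap\mu$. The \emph{Maslov index} of a continuous path $\ell$ in $\FL_\mu(E_\C)$ with $\ell(0)\cap\mu=\ell(1)\cap\mu=\{0\}$ is
\begin{equation}\label{defMaslov}
\mu_{Mas}(\ell,\mu,[0,1])=\sfl_{-1}(\mathcal U(\ell)).
\end{equation}
It is invariant under homotopies through such paths.

The orientation agrees with that of \cite{PW}. Indeed, for $E=\R$ the path $e^{it}\mu$ has the positive crossing form $\omega(z,iz)=|z|^2$ at $t=0$, and $\mathcal U(e^{it}\mu)=-e^{2it}$ passes through $-1$ counterclockwise.

\begin{thebibliography}{99}

\bibitem{BF} B. Booss-Bavnbek, K. Furutani, \textbf{The Maslov index: a functional analytical definition and the spectral flow formula}, Tokyo J. Math. \textbf{21}, 1998, 1--34

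\bibitem{BZ} B. Booss-Bavnbek, C. Zhu, \textbf{General spectral flow formula for fixed maximal domain}, Cent. Eur. J. Math. \textbf{3}, 2005, 558--577, arXiv:math/0504125

\bibitem{BU} A.L. Bukhgeim, G. Uhlmann, \textbf{Recovering a potential from partial Cauchy data}, Comm. Partial Differential Equations \textbf{27}, 2002, 653--668

\bibitem{Furutani} K. Furutani, \textbf{Fredholm-Lagrangian-Grassmannian and the Maslov index}, J. Geom. Phys. \textbf{51}, 2004, 269--331, arXiv:math/0311495

\bibitem{Helfer} A.D. Helfer, \textbf{Conjugate points on spacelike geodesics or pseudo-self-adjoint Morse-Sturm-Liouville systems}, Pacific J. Math. \textbf{164}, 1994

\bibitem{Hormander} L. H\"ormander, \textbf{Fourier integral operators I}, Acta Math. \textbf{127}, 1971, 79--183

\bibitem{HPW} X. Hu, A. Portaluri, L. Wu, \textbf{Graph continuity and spectral flow for singular Sturm--Liouville families with varying domains}, 2026, arXiv:2611.39470

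\bibitem{Ivanov} N.V. Ivanov, \textbf{Boundary triplets and the index of families of self-adjoint elliptic boundary problems}, 2023, arXiv:2306.15132

\bibitem{Milnor} J.W. Milnor, \textbf{Morse Theory}, Princeton Univ. Press, 1969

\bibitem{MPP} M. Musso, J. Pejsachowicz, A. Portaluri, \textbf{A Morse index theorem for perturbed geodesics on semi-Riemannian manifolds}, Topol. Methods Nonlinear Anal. \textbf{25}, 2005, 69--99

\bibitem{Nicolaescu} L.I. Nicolaescu, \textbf{Generalized symplectic geometries and the index of families of elliptic problems}, Mem. Amer. Math. Soc. \textbf{128}, 1997, no. 609

\bibitem{Phillips} J. Phillips, \textbf{Self-adjoint Fredholm operators and spectral flow}, Canad. Math. Bull. \textbf{39}, 1996, 460--467

\bibitem{PW} A. Portaluri, N. Waterstraat, \textbf{A Morse-Smale index theorem for indefinite elliptic systems and bifurcation}, 2014, arXiv:1408.1419

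\bibitem{Prokhorova} M. Prokhorova, \textbf{Family index for Fredholm extensions of semi-Fredholm operators}, 2024, arXiv:2401.16060

\bibitem{Smale} S. Smale, \textbf{On the Morse index theorem}, J. Math. Mech. \textbf{14}, 1965, 1049--1055; Corrigendum, J. Math. Mech. \textbf{16}, 1967, 1069--1070

\bibitem{Theret} D. Th\'eret, \textbf{A Lagrangian camel}, Comment. Math. Helv. \textbf{74}, 1999, 591--614

\bibitem{Viterbo} C. Viterbo, \textbf{Intersection de sous-vari\'et\'es lagrangiennes, fonctionnelles d'action et indice des syst\`emes hamiltoniens}, Bull. Soc. Math. France \textbf{115}, 1987, 361--390

\bibitem{Vitorio} H. Vit\'orio, \textbf{The spectral flow of a restriction to a subspace and the Maslov indices in a symplectic reduction}, 2024, arXiv:2410.06930

\end{thebibliography}
\end{document}
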